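\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Weak type $(1,1)$ bounds for ergodic averages along convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pointwise ergodic theorem can hold in $L^1$ along a sequence of integers with strictly increasing gaps. If the second differences are independent copies of a bounded, positive, aperiodic integer valued random variable, then almost surely the maximal operator is of weak type $(1,1)$ and the sequence is universally $L^1$-good. This contrasts with the squares, whose second differences are constant. We also construct universally $L^1$-good sequences whose second differences exceed any given function.
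\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_n)_{n\geq1}$ be an increasing sequence of positive integers and let $T$ be an invertible measure preserving transformation of a probability space $X$. The ergodic averages along $a$ are
\[A_nf(x)=\frac1n\sum_{k=1}^nf(T^{a_k}x),\qquad x\in X,\]
and the corresponding maximal operator on the integers is
\[M_af(x)=\sup_{n\geq1}\frac1n\sum_{k=1}^n|f(x-a_k)|,\qquad x\in\Z.\]
The sequence is \emph{universally $L^p$-good} if $A_nf$ converges almost everywhere for every such system and every $f\in L^p(X)$. It is \emph{strictly convex} if its second differences
\[\Delta^2a_n=a_{n+2}-2a_{n+1}+a_n\]
are all positive, that is, if its gaps strictly increase.

The basic strictly convex sequence is $a_n=n^2$. Bourgain \cite{Bo} proved that it is universally $L^p$-good for every $p>1$. Buczolich and Mauldin \cite{BM} showed that this fails for $p=1$, and LaVictoire \cite{L2} did the same for all higher powers.

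Rosenblatt and Wierdl \cite{RW} had conjectured that no sequence with gaps tending to infinity is universally $L^1$-good. Buczolich \cite{Bu} found the first counterexample. Urban and Zienkiewicz \cite{UZ} then showed that $\lfloor n^c\rfloor$ is one for $1<c<1.001$, and the range of $c$ was enlarged in \cite{M,KS}. LaVictoire \cite{L1} obtained counterexamples of growth $n^c$ for every $1<c<2$ by selecting integers independently at random; see \cite{BCK} for recent work on random averages in $L^1$. For faster growth there is the following theorem of Christ, which rests on Weil's bound.

\begin{theorem}[\cite{C2}]\label{Christ}
For every integer $m\geq2$ there is a sequence with $a_n\asymp n^m$ for which $M_a$ is of weak type $(1,1)$.
\end{theorem}

These results do not decide the Rosenblatt--Wierdl conjecture for strictly increasing gaps. A strictly convex sequence of integers grows at least quadratically, which excludes the examples of \cite{UZ,M,KS,L1}. The gaps of independently selected integers, and of the sequences in \cite{Bu,C2}, oscillate. We have not seen the convex form of the question stated in print, but we know of no strictly convex sequence that was shown to be universally $L^1$-good.

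We show that there are many. Call an integer valued random variable \emph{aperiodic} if the differences of its possible values generate $\Z$.

\begin{theorem}\label{Main}
Let $\xi_1,\xi_2,\dots$ be independent copies of a bounded aperiodic random variable with values in the positive integers, and let
\[a_n=\sum_{k=1}^n(n-k+1)\xi_k,\qquad\text{so that}\qquad\Delta^2a_n=\xi_{n+2}.\]
Almost surely $M_a$ is of weak type $(1,1)$ and $(a_n)$ is universally $L^1$-good.
\end{theorem}

For instance, the squares have second differences $2,2,2,\dots$. If each is replaced by an independent uniform choice from $\{1,2,3\}$, then still $a_n/n^2\to1$ almost surely, but the ergodic theorem now holds in $L^1$. Averages along the first partial sums $\xi_1+\dots+\xi_n$ were studied in \cite{LPRW}.

Our second result says that no lower bound on the second differences rules out the $L^1$ ergodic theorem.

\begin{theorem}\label{Fast}
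For every $G:\N\to\N$ there is an increasing sequence $d=(d_n)$ of positive integers such that $\Delta^2d_n\geq G(n)$ for all $n$, the operator $M_d$ is of weak type $(1,1)$, and $(d_n)$ is universally $L^1$-good.
\end{theorem}

In both theorems the limit is the conditional expectation of $f$ on the $T$-invariant sets.

We use an $\ell^2$ estimate off an exceptional set, a method which goes back to Fefferman \cite{F} and Christ \cite{C1}. The splitting of the function by size is the one in \cite{UZ,C2}. The difficulty lies in the $\ell^2$ estimate. In \cite{UZ,L1} it comes from a pointwise bound for the number of representations $h=a_t-a_s$, whose average is a positive power of the number $N$ of terms. Here the average is of order one, and we control the maximum only up to a small power of $N$. In \cite{C2} it comes from a bound $O(N^{1/2})$ for exponential sums with no logarithmic loss, which we do not have.

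Instead we sample about $N^{1/5}$ points from the function. There are few enough such samples that one large deviation estimate covers them all. The sampling breaks down only where the function concentrates on translates of the sequence, and those translates are almost disjoint. Passing to a small sample before a union bound is a familiar device for random Cayley graphs; see \cite{AP}. For Theorem \ref{Fast} we join long blocks at widely separated scales, as is done in \cite{BL,Bu}.

Theorem \ref{Main} is proved in \S2 and Theorem \ref{Fast} in \S3. The constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the law of $\xi_1$. We write $e(\theta)=e^{2\pi i\theta}$, $\widehat\mu(\theta)=\sum_x\mu(x)e(\theta x)$, $\widetilde\mu(x)=\mu(-x)$ and $Tf=f\circ T$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, the cardinality of $E$ is $|E|$, and $U_L$ is the uniform probability on $\{0,\dots,L-1\}$. The letter $N$ always denotes a power of two, and $\epsilon=10^{-4}$.

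\section{Proof of Theorem \ref{Main}}

Put $\gamma=\E\xi_1$ and $g_n=\xi_1+\dots+\xi_n$, with $g_0=a_0=0$. Then
\[a_n-a_{n-1}=g_n\geq n,\qquad a_n\leq C_1n^2,\]
where $C_1$ is the largest value of $\xi_1$.

For use in \S3 we attach a label to each index. Let $\beta_1,\beta_2,\dots$ be uniform on $\{0,\dots,q-1\}$, independent of each other and of the $\xi_n$. Theorem \ref{Main} needs only $q=1$. For nonnegative $f_0,\dots,f_{q-1}\in\ell^1(\Z)$ define
\[u_N(x)=\frac1N\sum_{N\leq n<2N}f_{\beta_n}(x-a_n),\qquad\bar f=\frac1q\sum_bf_b.\]
An event holds \emph{with high probability} if, for every $A$, it fails with probability at most $C_AN^{-A}$, uniformly in $q\leq N^\epsilon$. In proving such statements we may assume that $N$ is large, and we may intersect $N^{O(1)}$ events with uniform bounds.

\subsection{Decomposition of the function}
The maximal inequality will follow from an estimate at one scale.

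\begin{proposition}\label{single}
There is a constant $C_0$ such that the following holds with high probability. Each label occurs at most $2N/q$ times among the $\beta_n$, $N\leq n<2N$. Moreover, whenever the $f_b$ are supported in a common interval of $N^2$ integers and
\begin{equation}\label{hyp}
0\leq f_b\leq N,\qquad\|\bar f\|_1\leq N^2,
\end{equation}
we have
\begin{equation}\label{key}
|\{u_N>C_0\}|\lesssim\A+\B+N^{-\epsilon}\|\bar f\|_1,
\end{equation}
where
\[\A=\frac1{qN}\sum_b\|f_b\|_2^2,\qquad\B=\frac1{N^2}\sum_{|y-y'|\leq N^{3/2}}\bar f(y)\bar f(y').\]
\end{proposition}

We prove this in \S\S2.2--2.6. First we sum over the scales.

\begin{lemma}\label{maximal}
Fix a realization for which the conclusions of Proposition \ref{single} hold for all $N\geq N_*$. Then for all nonnegative $f_b\in\ell^1(\Z)$ and all $\lambda>0$,
\[\Bigl|\Bigl\{\sup_{N\geq N_*}u_N>\lambda\Bigr\}\Bigr|\lesssim\frac{\|\bar f\|_1}\lambda,\]
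uniformly in $q$ and $N_*$.
\end{lemma}

\begin{proof}
By homogeneity it is enough to take $\lambda$ equal to a large constant. The set
\[E_1=\bigcup_{N\geq N_*}\ \bigcup_{N\leq n<2N}\bigl(\{f_{\beta_n}>N\}+a_n\bigr)\]
satisfies
\[|E_1|\leq\sum_b\sum_N\frac{2N}q|\{f_b>N\}|\lesssim\|\bar f\|_1.\]
Let $Q$ range over the maximal dyadic intervals on which the average of $\bar f$ exceeds $1$. These averages are at most $2$, and $\bar f\leq1$ outside the $Q$. Let $E_2=\bigcup_Q(Q+\{0,\dots,4C_1|Q|\})$. Then $|E_2|\lesssim\|\bar f\|_1$.

For a dyadic interval $I$ of length $N^2$ not contained in any $Q$, the functions $f_b\one_I\one_{\{f_b\leq N\}}$ satisfy \eqref{hyp}. Let $u_N^I$ be the average formed from them. Outside $E_1\cup E_2$ we have $u_N=\sum_Iu_N^I$, with boundedly many nonzero terms at each point. So it remains to sum the right side of \eqref{key} over $N$ and $I$.

The terms $\A$ add up to at most $2\|\bar f\|_1$, because $\sum_{N\geq z}z^2/N\leq2z$. The last terms form a geometric series. For the terms $\B$, let $l(y)$ be the length of the interval $Q$ containing $y$, with $l(y)=1$ if there is none. If $y\in I$, then $l(y)\leq N^2$. Also
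\[\sum_{\substack{|y'-y|\leq N^{3/2}\\ l(y')\leq l(y)}}\bar f(y')\lesssim N^{3/2}+l(y).\]
By symmetry in $y$ and $y'$, the terms $\B$ add up to at most a constant times
\[\sum_y\bar f(y)\sum_{N^2\geq l(y)}\frac{N^{3/2}+l(y)}{N^2}\lesssim\|\bar f\|_1.\qedhere\]
\end{proof}

\subsection{Probabilistic estimates}
We use the inequalities of Hoeffding, Azuma and McDiarmid in the following form \cite{Mc}. Suppose that the real random variable $Y$ is a sum of martingale differences bounded by $c_n$, or a function of independent variables which changes by at most $c_n$ when the $n$th variable changes. Then
\begin{equation}\label{conc}
\Pp(|Y-\E Y|>\lambda)\leq2\exp\Bigl(-\frac{\lambda^2}{2\sum c_n^2}\Bigr).
\end{equation}
All our exponential sums have at most $N$ terms and frequencies $O(N^2)$. To bound them uniformly in $\theta$ it therefore suffices to do so on a net of spacing $N^{-4}$, and we do this without further comment.

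Let $\F_n$ be generated by $\xi_1,\dots,\xi_n$ and all the labels. Let $\pi_\ell$ be the law of $\sum_{i=1}^\ell i\xi_i$. For $1\leq\ell\leq t$,
\begin{equation}\label{predict}
a_t=a_{t-\ell}+\ell g_{t-\ell}+\sum_{i=1}^\ell i\xi_{t+1-i}.
\end{equation}
The last sum is independent of $\F_{t-\ell}$ and has law $\pi_\ell$.

\begin{lemma}\label{local}
We have $|\widehat{\pi_\ell}(\theta)|\leq\exp(-c\min\{\ell^3\|\theta\|^2,\ell\})$. If distinct points of $Z\subset\Z$ are at distance at least $D\geq1$, then
\begin{equation}\label{sep}
\pi_\ell(Z)\leq D^{-1}+C\ell^{-3/2}\log(2\ell).
\end{equation}
\end{lemma}

\begin{proof}
Aperiodicity gives $|\widehat{\pi_1}(\theta)|\leq e^{-c\|\theta\|^2}$. So the first claim follows from
\[\sum_{i=1}^\ell\|i\theta\|^2\gtrsim\min\{\ell^3\|\theta\|^2,\ell\}.\]
This is clear for $\ell=1$. If $\ell\geq2$ and $\|\theta\|\leq1/\ell$, use the terms $i\leq\ell/2$. If $\|\theta\|>1/\ell$, then $|\sum_{i\leq\ell}e(i\theta)|\leq\ell/2$, whence $\sum_{i\leq\ell}\sin^2(\pi i\theta)\geq\ell/4$.

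Fourier inversion now gives $|\pi_\ell(x+1)-\pi_\ell(x)|\lesssim\ell^{-3}$. By \eqref{conc}, all but $O(\ell^{-2})$ of the mass lies within $\ell^{3/2}\log(2\ell)$ of the mean. Hence
\[\sum_x|\pi_\ell(x+1)-\pi_\ell(x)|\lesssim\ell^{-3/2}\log(2\ell).\]
For $z\in Z$, bound $\pi_\ell(z)$ by the average of $\pi_\ell$ on $[z,z+\lceil D\rceil)$ plus its variation there. These intervals are disjoint, and \eqref{sep} follows.
\end{proof}

\begin{lemma}\label{lag}
Let $X_t$ be $\F_t$-measurable for $N\leq t<2N$, and let $1\leq\ell\leq N$.
\begin{enumerate}
\item[(a)] If $0\leq X_t\leq B$, $0<\eta\leq1$ and $\tau>0$, then with probability at least $1-\ell e^{-\tau}$,
\[\sum_tX_t\leq(1+\eta)\sum_t\E(X_t\mid\F_{t-\ell})+\frac{\ell B\tau}\eta.\]
\item[(b)] If $|X_t|\leq1$, then with high probability
\[\Bigl|\sum_t\bigl(X_t-\E(X_t\mid\F_{t-\ell})\bigr)\Bigr|\leq\sqrt{N\ell}\,\log N.\]
\end{enumerate}
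\end{lemma}

\begin{proof}
Split the indices into residue classes modulo $\ell$. Along each class the partial products of
\[\exp\Bigl(\frac{\eta X_t-(e^\eta-1)\E(X_t\mid\F_{t-\ell})}B\Bigr)\]
form a supermartingale. Markov's inequality and $e^\eta-1\leq\eta(1+\eta)$ give (a). For (b), apply \eqref{conc} to the real and imaginary parts in each class, which has at most $2N/\ell$ terms.
\end{proof}

\begin{lemma}\label{regular}
With high probability the following hold for all intervals $J\subset[N,2N)$, all labels $b$ and all $\theta$:
\begin{align}
|g_{n+k}-g_n-\gamma k|&\leq k^{2/3}&&(0\leq n\leq2N,\ N^{1/20}\leq k\leq2N),\label{lln}\\
\Bigl|\sum_{n\in J}\bigl(\one_{\{\beta_n=b\}}-\tfrac1q\bigr)e(\theta a_n)\Bigr|&\leq N^{3/5},\label{labels}\\
\Bigl|\sum_{n\in J}e(\theta a_n)\Bigr|&\leq N^{0.91}&&(\|\theta\|\geq N^{-1.1}).\label{weyl}
\end{align}
\end{lemma}

\begin{proof}
The first two follow from \eqref{conc}, the second after conditioning on the $\xi_n$. For the third, use Lemma \ref{lag}(b) with $\ell=\lceil N^{4/5}\rceil$. By \eqref{predict} and Lemma \ref{local}, each conditional expectation has modulus at most $|\widehat{\pi_\ell}(\theta)|\leq\exp(-cN^{1/5})$.
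\end{proof}

Taking $\theta=0$ in \eqref{labels} gives the first assertion of Proposition \ref{single}. From \eqref{lln} we get
\begin{equation}\label{asymp}
g_n=\gamma n+O(N^{2/3}),\qquad a_n=\tfrac12\gamma n^2+O(N^{5/3})\qquad(n\leq2N).
\end{equation}
Define
\[\mu_b=\frac1N\sum_{\substack{N\leq n<2N\\ \beta_n=b}}\one_{\{a_n\}},\qquad\nu(x)=\frac{\one_{[\gamma N^2/2,\,2\gamma N^2]}(x)}{N\sqrt{2\gamma x}}.\]
Thus $u_N=\sum_b\mu_b*f_b$. By \eqref{labels} and \eqref{asymp}, the sum of $\mu_b-\nu/q$ over any half-line is $O(N^{-1/3})$. Since $\sum_x|\nu(x+1)-\nu(x)|\lesssim N^{-2}$, summation by parts gives
\begin{equation}\label{cross}
\|(\mu_b-\nu/q)*\widetilde\nu\|_\infty\lesssim N^{-7/3}.
\end{equation}

We shall compare $u_N$ with $\nu*\bar f$ in $\ell^2$. For $N\leq s<t<2N$ put
\[W(s,t,x)=f_{\beta_s}(x-a_s)f_{\beta_t}(x-a_t),\]
so that
\begin{equation}\label{square}
N^2u_N(x)^2=\sum_{N\leq n<2N}f_{\beta_n}(x-a_n)^2+2\sum_{s<t}W(s,t,x).
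\end{equation}
Call the pair $(s,t)$ \emph{near} if $t-s\leq K:=\lfloor N^{1/10}\rfloor$, and \emph{far} otherwise.

\subsection{Estimate for near pairs}

\begin{lemma}\label{near}
With high probability, for all nonnegative $f_b\in\ell^1(\Z)$,
\[\sum_{(s,t)\ \mathrm{near}}\ \sum_xW(s,t,x)\lesssim N^2(\A+\B).\]
\end{lemma}

\begin{proof}
For $k\leq K$ let $\sigma_k$ be the counting measure on the points $a_t-a_{t-k}$, $N+k\leq t<2N$. These points lie in $[kN,CkN]$, and consecutive ones differ by $g_{t+1}-g_{t+1-k}\geq k$. Let $\sigma_k^{b,b'}$ be the part with $\beta_{t-k}=b$ and $\beta_t=b'$. The sum to be estimated equals
\[\sum_{k\leq K}\sum_{b,b'}\langle f_b,\sigma_k^{b,b'}*f_{b'}\rangle.\]

Condition on the $\xi_n$ and split the indices $t$ by the parity of $\lfloor t/k\rfloor$. Within each part the pairs $\{t-k,t\}$ are disjoint. So \eqref{conc} gives, with high probability,
\[\bigl\|\widehat{\sigma_k^{b,b'}}-q^{-2}\widehat{\sigma_k}\bigr\|_\infty\leq N^{3/5}.\]
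By Plancherel's theorem we may replace the sum by $\sum_k\langle\bar f,\sigma_k*\bar f\rangle$, with an error at most $KN^{3/5}q\sum_b\|f_b\|_2^2\leq N^2\A$.

The function $\sigma_k*U_K$ is at most $2/k$ and is supported in $[kN,CkN]$. Thus $\sum_k\sigma_k*U_K$ is bounded and supported in $[0,N^{3/2}]$, and it contributes $O(N^2\B)$. As $\|\bar f\|_2^2\leq N\A$, it remains to prove that
\begin{equation}\label{mult}
\sum_{k\leq K}|\widehat{\sigma_k}(\theta)|\,|1-\widehat{U_K}(\theta)|\lesssim N.
\end{equation}

If $\|\theta\|\leq N^{-1/5}$, the left side is $O(NK^2\|\theta\|)=O(N)$. Otherwise take $\ell=K+\lceil N^{1/2}\rceil$. Since $a_t-a_{t-k}=\sum_{j\leq t}\min\{k,t-j+1\}\xi_j$,
\[\bigl|\E\bigl(e(\theta(a_t-a_{t-k}))\mid\F_{t-\ell}\bigr)\bigr|=|\widehat{\pi_k}(\theta)|\,|\widehat{\pi_1}(k\theta)|^{\ell-k}.\]
When $\|\theta\|>1/(2k)$, the first factor is at most $e^{-ck}$. When $\|\theta\|\leq1/(2k)$, we have $\|k\theta\|\geq N^{-1/5}$, and the second factor is at most $\exp(-cN^{1/10})\leq e^{-ck}$. Lemma \ref{lag}(b) now gives $|\widehat{\sigma_k}(\theta)|\lesssim Ne^{-ck}+N^{3/4}\log N$ with high probability, and \eqref{mult} follows.
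\end{proof}

\subsection{Distribution of the far differences}
Let $\mathcal P_{b,b'}$ be the set of far pairs $(s,t)$ with $\beta_s=b$ and $\beta_t=b'$. Put
\[\delta=N^{-0.007},\qquad r=\lceil N^{1/5}\rceil,\qquad\kappa(h)=N^2(\nu*\widetilde\nu)(h)\one_{\{h>0\}}.\]
Note that $0\leq\kappa\lesssim1$.

\begin{lemma}\label{sample}
With high probability the following hold for all labels $b,b'$.
\begin{enumerate}
\item[(a)] Each $h$ has $O(N^{2\epsilon})$ representations $h=a_t-a_s$ with $(s,t)\in\mathcal P_{b,b'}$.
\item[(b)] For all sets of integers $Y,Y'\subset[0,N^2)$ with at most $r$ elements each,
\[\bigl|\{t:a_t-a_s\in Y-Y'\text{ for some }(s,t)\in\mathcal P_{b,b'}\}\bigr|\leq\frac1{q^2}\sum_{y\in Y,\,y'\in Y'}\kappa(y-y')+C\delta r^2.\]
\end{enumerate}
\end{lemma}

Part (b) counts indices $t$ rather than pairs. This is what makes a union bound over all $Y,Y'$ possible.

\begin{proof}
Let $\ell_i=\lceil N^{\epsilon(5/4)^i}\rceil$ for $0\leq i\leq41$. Then $N^{0.07}\leq\ell_{30}\leq N^{0.09}$ and $\ell_{41}>N^{0.9}$. For $K<k<N$ let $\ell(k)$ be the largest $\ell_i$ not exceeding $k^{0.9}$. We have
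\[\ell(k)\geq\ell_{30},\qquad k^{0.72}\lesssim\ell(k)\leq k^{0.9}.\]
Fix $b,b'$ and define
\[p_i(h)=\sum_{(s,t)\in\mathcal P_{b,b'}}\Pp\bigl(a_t-a_s=h\mid\F_{t-\min\{\ell_i,\ell(t-s)\}}\bigr).\]
This vanishes unless $0<h\leq4C_1N^2$. We first show that, with high probability,
\begin{equation}\label{comp}
p_0(h)\lesssim1,\qquad p_{30}(h)\leq q^{-2}\kappa(h)+C\delta\qquad\text{for all }h.
\end{equation}
By \eqref{predict}, for $\ell\leq t-s$,
\[\Pp(a_t-a_s=h\mid\F_{t-\ell})=\pi_\ell(h-z^\ell_{s,t}),\qquad z^\ell_{s,t}=a_{t-\ell}+\ell g_{t-\ell}-a_s.\]
If $\ell$ and one of $s,t$ are fixed, the points $z^\ell_{s,t}$ are at distance at least $N$ from each other. By \eqref{sep}, the sum of these probabilities over the other index is then at most
\begin{equation}\label{row}
N^{-1}+C\ell^{-3/2}\log N.
\end{equation}

\emph{Step 1: the longest lags, without labels.} Assume \eqref{lln}, and let
\[P(h)=\sum_{(s,t)\ \mathrm{far}}\pi_{\ell(t-s)}\bigl(h-z^{\ell(t-s)}_{s,t}\bigr).\]
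Fix $k=t-s$ and $\ell=\ell(k)$. Then
\[z^\ell_{s+1,t+1}-z^\ell_{s,t}\geq g_{t-\ell+1}-g_{s+1}\geq\gamma k(1-Ck^{-0.1}).\]
Also $\ell^{-3/2}\log(2\ell)\lesssim k^{-1.07}\leq\delta/k$. So by \eqref{sep} this value of $k$ contributes at most $(1+C\delta)/(\gamma k)$ to $P(h)$.

The measure $\pi_\ell$ is supported in $[0,C\ell^2]$, and $\ell^2\leq kN^{4/5}$. By \eqref{asymp}, the contribution therefore vanishes unless $h=\gamma k(s+k/2)+O(kN^{4/5})$ for some $N\leq s<2N-k$. For real $k>0$ put $S=h/(\gamma k)-k/2$. Then
\[S+k=\sqrt{S^2+2h/\gamma},\qquad\frac{dk}k=-\frac{dS}{S+k}.\]
The contributing $k$ lie in the interval given by $S\geq N-CN^{4/5}$ and $S+k\leq2N+CN^{4/5}$. Comparing the sum of $1/(\gamma k)$ with an integral costs $O(1/K)$. Deleting the two terms $CN^{4/5}$ moves the endpoints in $S$ by $O(N^{4/5})$, which costs $O(N^{-1/5})$. The integral that remains is, with $x=\gamma S^2/2$,
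\[\int\limits_{\substack{S\geq N\\ S^2+2h/\gamma\leq4N^2}}\frac{dS}{\gamma\sqrt{S^2+2h/\gamma}}=\int\limits_{\substack{x\geq\gamma N^2/2\\ x+h\leq2\gamma N^2}}\frac{dx}{2\gamma\sqrt{x(x+h)}}=\kappa(h)+O(N^{-2}).\]
Hence $P(h)\leq\kappa(h)+C\delta$.

\emph{Step 2: inserting the labels.} Fix values of the $\xi_n$ satisfying \eqref{lln}. As a function of the labels, $p_{41}(h)$ has mean $q^{-2}P(h)$. Changing $\beta_n$ changes it by at most the sum $c_n$ of those terms of $P(h)$ in which $s=n$ or $t=n$. Only boundedly many lags occur, and all are at least $N^{0.07}$. So \eqref{row} gives $c_n\lesssim N^{-0.1}$, while $\sum_nc_n=2P(h)\lesssim1$. Thus $\sum_nc_n^2\lesssim N^{-0.1}$, and by \eqref{conc}, with high probability,
\[p_{41}(h)\leq q^{-2}\kappa(h)+C\delta.\]

\emph{Step 3: shortening the lags.} For $0\leq i\leq40$ let
\[X_t=\sum_{\substack{s:\,(s,t)\in\mathcal P_{b,b'}\\ \ell(t-s)\geq\ell_{i+1}}}\Pp(a_t-a_s=h\mid\F_{t-\ell_i}).\]
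Passing from $p_i(h)$ to $p_{i+1}(h)$ replaces each $X_t$ by $\E(X_t\mid\F_{t-\ell_{i+1}})$ and leaves the other terms unchanged. If $\ell_{i+1}>N^{0.9}$, nothing changes. Otherwise apply Lemma \ref{lag}(a) with lag $\ell_{i+1}$, with $B$ given by \eqref{row} for $\ell=\ell_i$, and with
\[\eta=\eta_i:=\max\{\delta,\ell_i^{-1/10}\},\qquad\tau=\log^2N.\]
Since $\ell_{i+1}B\tau\lesssim(N^{-0.1}+\ell_i^{-1/4})\log^3N\lesssim\eta_i^2$, we obtain with high probability
\[p_i(h)\leq(1+\eta_i)p_{i+1}(h)+C\eta_i.\]
We have $\eta_i\leq1$ for all $i$, and $\eta_i=\delta$ for $i\geq30$. This proves \eqref{comp}.

\emph{Step 4: the actual counts.} For given $t$ and $h$, at most one $s$ satisfies $a_t-a_s=h$. Lemma \ref{lag}(a) with lag $\ell_0$, $B=\eta=1$ and $\tau=\log^2N$ bounds the number of representations by $2p_0(h)+\ell_0\log^2N$. This gives (a).

For (b), let $X_t$ be the indicator that $t$ is counted. Then
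\[\sum_t\E(X_t\mid\F_{t-\ell_{30}})\leq\sum_{y\in Y,\,y'\in Y'}p_{30}(y-y').\]
Apply Lemma \ref{lag}(a) with lag $\ell_{30}$, $B=1$, $\eta=\delta$ and $\tau=6r\log N$. There are at most $N^{5r}$ choices of $(Y,Y')$, so the total probability of failure is at most $N^{1-r}$. The additive error is $\ell_{30}\tau/\delta\lesssim N^{0.097}r\log N\lesssim\delta r^2$. Now (b) follows from \eqref{comp}.
\end{proof}

\subsection{Estimate for far pairs}
Fix a realization for which the conclusions of Lemmas \ref{regular}, \ref{near} and \ref{sample} hold. Let the $f_b$ satisfy \eqref{hyp} and, after a translation, be supported in $[0,N^2)$. Put
\[\Gamma=\{x:u_N(x)\leq N^{0.01}\}.\]

\begin{lemma}\label{far}
We have
\[\sum_{(s,t)\ \mathrm{far}}\ \sum_{x\in\Gamma}W(s,t,x)\leq\sum_{y,y'}\bar f(y)\bar f(y')\kappa(y-y')+CN^2\A+C\delta q^4N^4.\]
\end{lemma}

\begin{proof}
Let $S_b=\{a_n:N\leq n<2N,\ \beta_n=b\}$ and
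\[V_{b,b'}(w)=\sum_{z\in w+S_b}f_{b'}(z).\]
Call $(b,b',w)$ \emph{heavy} if $V_{b,b'}(w)>N^{7/4}$. Call $(s,t,x)$ heavy if $(\beta_s,\beta_t,x-a_s-a_t)$ is heavy, and \emph{light} otherwise.

\emph{Heavy triples.} Each set $w+S_b$ has at most $2N/q$ points. Two such sets with different $(b,w)$ have $O(N^{1/10})$ points in common. Indeed, they are disjoint if they have the same $w$. Otherwise note that any $h>0$ has at most $K$ near representations $h=a_t-a_s$, one for each value of $t-s$, and $O(q^2N^{2\epsilon})$ far ones. Schur's test for the Gram matrix of these sets therefore gives
\begin{equation}\label{bessel}
\sum_{(b,w)\in\mathcal X}V_{b,b'}(w)^2\lesssim\frac Nq\|f_{b'}\|_2^2\qquad\text{whenever }|\mathcal X|\leq N^{4/5}.
\end{equation}

By \eqref{hyp} the right side is at most $N^4$. So for each $b'$ there are fewer than $\lceil N^{3/5}\rceil$ heavy $(b,b',w)$, and there are at most $N^{4/5}$ in all. If $w=x-a_s-a_t$, then
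\[W(s,t,x)=f_{\beta_t}(w+a_s)f_{\beta_s}(w+a_t).\]
Hence the heavy triples contribute at most
\[\sum_{(b,b',w)\ \mathrm{heavy}}V_{b,b'}(w)V_{b',b}(w)\lesssim\frac Nq\sum_b\|f_b\|_2^2=N^2\A.\]
Here we used the Cauchy--Schwarz inequality and applied \eqref{bessel} to each factor.

\emph{Light triples.} Fix $b,b'$ and put $Z=qN^2$, so that $\|f_b\|_1,\|f_{b'}\|_1\leq Z$. Choose $y_1,\dots,y_r,y_1',\dots,y_r'$ independently. Each $y_i$ takes the value $y$ with probability $f_b(y)/Z$ and is void with the remaining probability. The $y_j'$ are chosen in the same way from $f_{b'}$. For the rest of this proof, probabilities refer to this sampling only.

Let $\mathcal R_t$ be the set of pairs $(x-a_s,x-a_t)$ for which $(s,t)\in\mathcal P_{b,b'}$, $x\in\Gamma$ and $(s,t,x)$ is light. Put $e_t=\Pp((y_1,y_1')\in\mathcal R_t)$. A pair in $\mathcal R_t$ determines $s$ and $x$. So the light triples with labels $b,b'$ contribute exactly $Z^2\sum_te_t$.

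Lightness and the definition of $\Gamma$ give, for all integers $y$ and $y'$,
\[\Pp\bigl((y,y_1')\in\mathcal R_t\bigr)\leq\frac{N^{7/4}}Z\leq N^{-1/4},\qquad\Pp\bigl((y_1,y')\in\mathcal R_t\bigr)\leq\frac{N^{1.01}}Z\leq N^{-0.99}.\]
In particular $e_t\leq N^{-0.99}$. By inclusion--exclusion, the probability that $(y_i,y_j')\in\mathcal R_t$ for some $i,j$ is at least
\[r^2e_t\bigl(1-rN^{-1/4}-rN^{-0.99}-r^2N^{-0.99}\bigr)\geq(1-\delta)r^2e_t.\]
When this happens, $t$ is counted in Lemma \ref{sample}(b) for the sets $Y,Y'$ of nonvoid sample points. Taking expectations in that lemma, we get
\[(1-\delta)r^2\sum_te_t\leq\frac{r^2}{q^2Z^2}\sum_{y,y'}f_b(y)f_{b'}(y')\kappa(y-y')+C\delta r^2.\]
Since $\kappa\lesssim1$, it follows that
\[Z^2\sum_te_t\leq\frac1{q^2}\sum_{y,y'}f_b(y)f_{b'}(y')\kappa(y-y')+C\delta q^2N^4.\]
Summing over $b,b'$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{single}}
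Keep the assumptions of \S2.5 and write $u=u_N$, $v=\nu*\bar f$ and $m=\|\bar f\|_1$. By \eqref{hyp},
\[\A\leq m,\qquad\B\leq m^2/N^2,\qquad\|v\|_\infty\lesssim1.\]
Choose the constant $C_0$ so that $\|v\|_\infty\leq C_0-1$ always holds.

The first term on the right of \eqref{square} has sum at most $2N^2\A$ over $x$. Lemmas \ref{near} and \ref{sample}(a) then give the crude bound
\[\|u\|_2^2\lesssim\A+N^{4\epsilon-2}m^2.\]
If $m\leq N^{2-5\epsilon}$, this and Chebyshev's inequality prove \eqref{key}.

Suppose that $m>N^{2-5\epsilon}$. The crude bound is $O(N^{4\epsilon}m)$, so
\begin{equation}\label{outside}
|\Z\setminus\Gamma|+\sum_{x\notin\Gamma}u(x)\lesssim N^{4\epsilon-0.01}m\leq N^{-\epsilon}m.
\end{equation}
By the definition of $\kappa$,
\[2N^{-2}\sum_{y,y'}\bar f(y)\bar f(y')\kappa(y-y')\leq\|v\|_2^2.\]
Also $\delta q^4N^2\leq N^{-0.007+9\epsilon}m\leq N^{-\epsilon}m$. Thus \eqref{square} and Lemmas \ref{near} and \ref{far} yield
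\[\sum_{x\in\Gamma}u(x)^2\leq\|v\|_2^2+C(\A+\B+N^{-\epsilon}m).\]
By \eqref{cross} and \eqref{outside},
\[\sum_{x\in\Gamma}u(x)v(x)=\|v\|_2^2+O(qm^2N^{-7/3})+O(N^{-\epsilon}m)=\|v\|_2^2+O(N^{-\epsilon}m).\]
On expanding the square the main terms cancel, and we obtain
\[\sum_{x\in\Gamma}(u(x)-v(x))^2\lesssim\A+\B+N^{-\epsilon}m.\]
Since $u>C_0$ implies $u-v>1$, this and \eqref{outside} prove \eqref{key}.\qed

\subsection{Almost everywhere convergence}
We use the following standard reduction for both theorems.

\begin{lemma}\label{dense}
Let $d=(d_n)$ be a sequence for which $M_d$ is of weak type $(1,1)$. Suppose that in every system, for every bounded $\varphi$ and every rational $\rho\in(1,2]$,
\begin{equation}\label{blocks}
\frac1N\sum_{N\leq n<\rho N}T^{d_n}(\varphi-T\varphi)\longrightarrow0\qquad\text{almost everywhere}.
\end{equation}
Then for every $f\in L^1(X)$ the averages along $d$ converge almost everywhere to the conditional expectation of $f$ on the invariant sets.
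\end{lemma}

\begin{proof}
Since $\varphi$ is bounded, at almost every point the convergence in \eqref{blocks} is uniform in $\rho\in(1,2]$. Summing over dyadic blocks shows that the full averages of $\varphi-T\varphi$ tend to zero. These coboundaries and the invariant functions span a dense subspace of $L^1(X)$. Calder\'on's transference principle \cite{Ca} carries the weak type $(1,1)$ bound from $\Z$ to $X$. So the set of $f$ for which the conclusion holds is closed.
\end{proof}

To finish the proof of Theorem \ref{Main}, take $q=1$. By the Borel--Cantelli lemma, almost surely the conclusions of Proposition \ref{single} and Lemma \ref{regular} hold for all large $N$. With $f_0=|f|$ we have $M_af\leq2\sup_Nu_N$, and each single scale is bounded on $\ell^1$. So Lemma \ref{maximal} shows that $M_a$ is of weak type $(1,1)$.

By \eqref{weyl}, for all large $N$,
\[\sup_\theta\Bigl|\frac{1-e(\theta)}N\sum_{N\leq n<\rho N}e(\theta a_n)\Bigr|\lesssim N^{-0.09}.\]
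By the spectral theorem, the functions in \eqref{blocks}, with $d=a$, have $L^2$ norm $O(N^{-0.09}\|\varphi\|_2)$. This is summable over powers of two, so \eqref{blocks} holds, and Lemma \ref{dense} applies.\qed

\section{Proof of Theorem \ref{Fast}}

We may assume that $G$ is positive and nondecreasing. Let $\xi_1$ be uniform on $\{1,2\}$, and put $C_2=4C_1+1$.

The sequence is built in stages. Stage $i\geq1$ has indices $N_i\leq n<N_{i+1}$, a number of labels $q_i$, a dilation $R_i$, and its own realization $(a^{(i)}_n,\beta^{(i)}_n)$ of the labelled sequence of \S2. Its terms are
\[d_n=R_i\bigl(a_n^{(i)}-a^{(i)}_{N_i-1}\bigr)+\beta_n^{(i)}.\]

Put $N_0=q_1=1$. Given $q_i$ and $N_{i-1}$, choose a power of two $N_i\geq4N_{i-1}$ so large that
\begin{equation}\label{choice}
q_i\leq N_i^\epsilon,\qquad N_{i-1}N_i^{-0.18}\leq2^{-i},
\end{equation}
and that, for $q=q_i$, some realization satisfies the conclusions of Proposition \ref{single} and Lemma \ref{regular} for all $N\geq N_i$. This is possible because the probabilities of failure are summable. Fix such a realization.

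Once $N_1$ is chosen, take any increasing positive terms $d_1,\dots,d_{N_1-1}$ whose second differences are at least $G(N_1)$, and put $q_2=d_{N_1-1}$. Once $N_{i+1}$ is chosen, put
\[R_i=G(N_{i+1})+2q_i+2q_{i+1},\qquad q_{i+2}=C_2R_iN_{i+1}^2.\]
This defines the parameters in the order $N_1,q_2,N_2,R_1,q_3,N_3,R_2,q_4,\dots$.

All terms before stage $i$ are at most $q_{i+1}$. Hence $\Delta^2d_{N_i-2}\geq R_i-2q_{i+1}$. For $N_i-1\leq n\leq N_{i+1}-3$ we have $\Delta^2d_n\geq R_i-2q_i$. So $\Delta^2d_n\geq G(n)$ for every $n$, and $(d_n)$ is increasing.

For $N_i\leq N<N_{i+1}$ define
\[\omega_N=\frac1N\sum_{N\leq n<2N}\one_{\{d_n\}}.\]
It suffices to bound $\sup_{N\geq N_1}\omega_N*f$ for $f\geq0$. We need two facts.

First, each stage is of weak type $(1,1)$, uniformly in $i$:
\begin{equation}\label{stage}
\Bigl|\Bigl\{\max_{N_i\leq N<N_{i+1}}\omega_N*f>\lambda\Bigr\}\Bigr|\lesssim\frac{\|f\|_1}\lambda.
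\end{equation}
To see this, fix $0\leq x_0<R_i$ and put $f_b(y)=f(x_0+R_i(y+a^{(i)}_{N_i-1})-b)$. Then $\omega_N*f(x_0+R_iy)=u_N(y)$. Apply Lemma \ref{maximal} and sum over $x_0$; the norms $\|\bar f\|_1$ add up to $\|f\|_1$.

Second, $\omega_N$ is close to an average over a progression of rank two. For an interval $J\subset[N,2N)$, the bound \eqref{labels} gives
\begin{equation}\label{factor}
\frac1N\sum_{n\in J}e(\theta d_n)=\frac{\widehat{U_{q_i}}(\theta)}N\sum_{n\in J}e\bigl(R_i\theta(a_n^{(i)}-a^{(i)}_{N_i-1})\bigr)+O(q_iN^{-2/5}).
\end{equation}
Take $J=[N,2N)$ and multiply the main term by $\widehat{U_N}(R_i\theta)$. This changes it by $O(N^{-0.09})$. Indeed, use \eqref{weyl} if $\|R_i\theta\|\geq N^{-1.1}$, and $|1-\widehat{U_N}(R_i\theta)|\lesssim N^{-0.1}$ otherwise. The result is the Fourier transform of a probability measure $\psi_N$, and
\begin{equation}\label{approx}
\|\widehat{\omega_N}-\widehat{\psi_N}\|_\infty\lesssim N^{-0.09}.
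\end{equation}
The gaps of $a^{(i)}$ in this block are at least $N$, and $R_i>2q_i$. Therefore $\psi_N\lesssim|P_N|^{-1}\one_{P_N}$, where
\[P_N=\{R_iy+z:|y|\leq C_2N^2,\ |z|\leq q_i\}.\]

The sets $P_N$ are symmetric and satisfy $|P_N+P_N+P_N|\leq9|P_N|$. Those of stage $i$ increase with $N$ and lie in $[-q_{i+2},q_{i+2}]$, which is contained in every $P_N$ of stage $i+2$. So the even stages form one increasing family and the odd stages another. The Vitali covering argument, applied to each family, shows that $\sup_N\psi_N*f$ is of weak type $(1,1)$.

We now prove that $|\{\sup_{N\geq N_1}\omega_N*f>3\}|\lesssim\|f\|_1$. At stage $i$ split $f=f_i^-+f_i^0+f_i^+$, where
\[f_i^-=f\one_{\{f\leq N_{i-1}\}},\qquad f_i^0=f\one_{\{N_{i-1}<f\leq N_{i+1}\}},\qquad f_i^+=f\one_{\{f>N_{i+1}\}}.\]
The functions $\omega_N*f_i^+$ of stage $i$ all vanish outside a set of at most $N_{i+1}|\{f>N_{i+1}\}|$ points. These cardinalities add up to at most $2\|f\|_1$. Next, $\sum_i\|f_i^0\|_1\leq2\|f\|_1$, so \eqref{stage} with $\lambda=1$ handles the middle parts. Finally,
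\[\omega_N*f_i^-\leq\psi_N*f+|(\omega_N-\psi_N)*f_i^-|.\]
The first term has been dealt with. For the second, \eqref{approx} and \eqref{choice} give
\[\sum_i\sum_{N_i\leq N<N_{i+1}}\|(\omega_N-\psi_N)*f_i^-\|_2^2\lesssim\sum_iN_i^{-0.18}N_{i-1}\|f\|_1\leq\|f\|_1,\]
and we apply Chebyshev's inequality. By homogeneity, $M_d$ is of weak type $(1,1)$.

It remains to check \eqref{blocks}. Apply \eqref{factor} with $J=[N,\rho N)$. By the spectral theorem, the error term contributes a function of $L^2$ norm $O(N^{\epsilon-2/5}\|\varphi\|_2)$, which is summable over $N$. The main term contributes a combination, with nonnegative weights of sum at most one, of translates of
\[\frac1{q_i}\sum_{b=0}^{q_i-1}T^b(\varphi-T\varphi)=\frac{\varphi-T^{q_i}\varphi}{q_i}.\]
This tends to zero uniformly, because $q_i\to\infty$. Lemma \ref{dense} completes the proof.\qed

\end{document}
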